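\documentclass[10pt,a4paper,fleqn]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Hex}{\mathbb{H}}
\newcommand{\Pw}{\mathbf{P}}
\newcommand{\Ew}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Exponential Decay of Color Correlations in the Three-State
Potts Antiferromagnet on the Hexagonal Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random colorings of bipartite graphs in which the number of
colors equals the maximum degree. On the hexagonal lattice, the
antiferromagnetic Potts model with four or more colors has
exponentially decaying correlations at every temperature (J.~Salas
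and A.D.~Sokal, 1997). Simulations by R.~Shrock and S.-H.~Tsai (1997)
and by J.~Salas (1998) indicate the same for three colors. We prove
this prediction for the color correlations. At every temperature,
including zero, every periodic Gibbs measure is invariant under
permutations of the colors, has staggered susceptibility at most
$48$, and has a two-point correlation length below $33$. The proof
rests on an exact sum rule for the expected numbers of vertices and
of independent cycles in a Kempe chain, and needs no computer. We
then treat arbitrary bipartite graphs of maximum degree at most $q$,
and show that the correlations of their random $q$-colorings have
exponentially decaying tail sums precisely when the graphs avoid
large balls of the $q$-regular tree. Finally, we discuss observables
which are symmetric in the colors, for which our results give no
bound.
\end{abstract}

\section{Introduction}
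The three-state Potts antiferromagnet, which at zero temperature is
the uniform distribution on proper $3$-colorings, is very sensitive
to the underlying lattice. It has long-range order on the diced
lattice \cite{KSS08}, and exact calculations show a critical point at
zero temperature on the square lattice \cite{Baxter82}. On the
hexagonal lattice it has long been expected to be neither ordered nor
critical, so that the correlation between the colors of two vertices
should decay exponentially even at zero temperature
\cite{ShrockTsai97,Salas98}. The purpose of this paper is to prove
that it does.

All graphs below are bipartite and locally finite, and may have
multiple edges. The two sides of $G=(V,E)$ are called black and
white. We write $d$ for the graph distance, $B_r(u)$ for the ball of
radius $r$ around $u$, and $\Hex$ for the hexagonal lattice, in which
every vertex has degree three.

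\subsection{The model and the known results}
Fix an integer $q\ge3$ and a parameter $p_e\in[0,1]$ for each edge
$e$. If $G$ is finite, the \emph{antiferromagnetic Potts measure} on
maps $\sigma:V\to\{1,\dots,q\}$ is
\begin{equation}\label{eq_potts}
\mu_G(\sigma)\;\propto\;\prod_{e=uv\in E}
\bigl(1-p_e\,\one[\sigma_u=\sigma_v]\bigr).
\end{equation}
Inverse temperature $\beta\in[0,\infty]$ corresponds to
$p_e=p=1-e^{-\beta}$ for all $e$. If $G$ is infinite, a \emph{Gibbs
measure} is a probability measure $\mu$ under which no edge with
$p_e=1$ is monochromatic, and under which the conditional law of the
colors in any finite set, given all other colors, is proportional to
the product in (\ref{eq_potts}) over the edges meeting that set
\cite{Georgii88}. A Gibbs measure on $\Hex$ is \emph{periodic} if it
is invariant under a subgroup of finite index of the translations.
The \emph{two-point function} is
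\begin{equation}
C(w,u)=\frac{q\,\mu(\sigma_w=\sigma_u)-1}{q-1}.
\end{equation}
In all the cases we consider, its sign is determined by the parity of
$d(w,u)$. Hence $\sum_u|C(w,u)|$ is the \emph{staggered
susceptibility}. We recall what is known for graphs of maximum degree
$\Delta$.

\paragraph{More colors than neighbors.}
R.~Koteck\'y observed that Dobrushin's criterion gives uniqueness and
exponential decay at all temperatures when $q>2\Delta$; see
\cite{SalasSokal97}. By a computer-assisted decimation, J.~Salas and
A.D.~Sokal \cite{SalasSokal97} reached $q\ge4$ on $\Hex$. For
recursive coupling methods on other lattices, see L.A.~Goldberg,
R.~Martin and M.~Paterson \cite{GMP05}.

\paragraph{Trees.}
Proper colorings of the $\Delta$-regular tree have a unique Gibbs
measure when $q\ge\Delta+1$ (J.~Jonasson \cite{Jonasson02}), and many
when $q\le\Delta$ (G.R.~Brightwell and P.~Winkler \cite{BW02}). For
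$q=\Delta$ and free boundary conditions one has
$C(w,u)=(1-q)^{-d(w,u)}$, so that every sphere contributes $q/(q-1)$
to the susceptibility. A proof for three colors on $\Hex$ must
therefore make use of the cycles of the lattice.

\paragraph{Three colors on the hexagonal lattice.}
Monte Carlo studies by R.~Shrock and S.-H.~Tsai \cite{ShrockTsai97}
and by J.~Salas \cite{Salas98} found the model disordered at all
temperatures. The latter measured the staggered susceptibility and
the correlation length, and both stayed bounded. We know of no
published proof that either of them is finite at zero temperature.

\subsection{Exponential decay on the hexagonal lattice}
Our main result is:
\begin{thm}\label{thm_main}
Let $q=3$ and $\beta\in[0,\infty]$, and let $\mu$ be a periodic Gibbs
measure on $\Hex$. Then $\mu$ is invariant under permutations of the
colors, and for every vertex $w$ and every integer $r\ge0$,
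\begin{equation}\label{eq_main}
\sum_{u}|C(w,u)|\le48,\qquad
\sum_{u:\ d(w,u)\ge r}|C(w,u)|\le49\left(\frac{32}{33}\right)^{r}.
\end{equation}
\end{thm}
The same rate holds for every local observable whose average over
the permutations of the colors vanishes, against an arbitrary distant
observable.
\begin{thm}\label{thm_obs}
Let $\mu$ be as in Theorem \ref{thm_main}. Let $f$ depend on the
colors in a finite set $A$ and satisfy
$\sum_{\pi\in S_3}f(\pi\circ\sigma)=0$ for all $\sigma$. Let $g$ be a
bounded measurable function of the colors at distance at least $r$
from $A$. Then $\mu(f)=0$ and
\begin{equation}
|\mu(fg)|\le131\,|A|\,\|f\|_\infty\|g\|_\infty
\left(\frac{32}{33}\right)^{r}.
\end{equation}
\end{thm}
\begin{rem}\label{rem_scope}
These theorems do not bound the covariance of two observables which
are both symmetric in the colors, such as two energies. Nor do we
prove that the Gibbs measure is unique.
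\end{rem}

\subsection{A sum rule for Kempe chains}
We work with the cluster representation of J.-S.~Wang, R.H.~Swendsen
and R.~Koteck\'y \cite{WSK90}. Sample $\sigma$ from $\mu$. Then form
$\omega\subseteq E$ by keeping each edge $e$ whose ends have
different colors with probability $p_e$, independently. Let $\nu$ be
the law of $(\sigma,\omega)$.
\begin{defn}
For colors $a\ne b$, an \emph{$ab$-chain} is a connected component of
the subgraph of $(V,\omega)$ induced by the vertices colored $a$ or
$b$. To \emph{switch} the chain is to exchange $a$ and $b$ on it.
\end{defn}
Fix a root $w$. We write $\Pw$ for $\nu(\,\cdot\mid\sigma_w=1)$,
$\Ew$ for the corresponding expectation, and $K$ for the $12$-chain
containing $w$. Put $D(u)=\sum_{e\ni u}p_e$.
\begin{thm}\label{thm_sum}
For every finite bipartite graph and all $q$ and $(p_e)$,
\begin{equation}\label{eq_sum}
\sum_{u\in V}\Bigl(1-\frac{D(u)}{q}\Bigr)|C(w,u)|
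+\Ew\bigl[\,|E(K)|-|V(K)|+1\,\bigr]=1 .
\end{equation}
\end{thm}
Thus, in a uniform proper $q$-coloring of any finite $q$-regular
bipartite graph, $K$ has on average exactly one independent cycle.
We shall see that on $\Hex$ the expected number of cycles is at least
a fixed multiple of the expected number of vertices. The chain must
therefore be small.

\subsection{A version for arbitrary bipartite graphs}
\begin{defn}
A vertex $u$ of $G$ is \emph{$\ell$-treelike} if the subgraph induced
by $B_\ell(u)$ has no cycle, and all of its vertices have degree $q$
in $G$.
\end{defn}
\begin{thm}\label{thm_general}
Let $q\ge3$ and $\ell\ge1$, and put $\Gamma=(2q^2)^{2\ell+1}$. Let
$G$ be a finite bipartite graph of maximum degree at most $q$.
\begin{enumerate}
\item If $G$ has no $\ell$-treelike vertex, then for all $(p_e)$, all
$w$ and all $r\ge0$,
\begin{equation}
\sum_{u:\ d(w,u)\ge r}|C(w,u)|\le
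\Gamma\left(\frac{\Gamma}{\Gamma+1}\right)^{\lfloor r/(\ell+1)\rfloor}.
\end{equation}
\item If $w$ is $\ell$-treelike and all $p_e=1$, then
$\sum_u|C(w,u)|>\ell$.
\end{enumerate}
\end{thm}

We proceed as follows. Section \ref{sec_switch} recalls how the
two-point function is expressed through $K$. Section \ref{sec_sum}
proves the sum rule and a local form of it. In Section \ref{sec_grow}
we bound from below the probability that $K$ contains a given cycle.
In Section \ref{sec_tame} we exclude infinite chains in periodic
Gibbs measures, and in Section \ref{sec_decay} we deduce Theorems
\ref{thm_main} and \ref{thm_obs}. Section \ref{sec_general} contains
the proof of Theorem \ref{thm_general} and its consequences for other
lattices.

\section{Switching Kempe chains}\label{sec_switch}
Let $\mu$ be the measure (\ref{eq_potts}) if $G$ is finite, and a
Gibbs measure otherwise. A \emph{configuration} is a pair
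$(\sigma,\omega)$ in which no edge of $\omega$ is monochromatic. In
the weight of a configuration under $\nu$, an edge $e$ contributes
$p_e$ if $e\in\omega$ and $1-p_e$ if $e\notin\omega$, whatever the
colors are. This has the following consequence.
\begin{lem}\label{lem_map}
Let $\Phi$ be an injective measurable map from an event
$\mathcal A$ to the set of configurations, which alters finitely many
colors in each configuration.
\begin{enumerate}
\item If $\Phi$ leaves $\omega$ unchanged, then
$\nu(\Phi\mathcal A)=\nu(\mathcal A)$.
\item If $e$ is a fixed edge, $e\notin\omega$ on $\mathcal A$, and
$\Phi$ replaces $\omega$ by $\omega\cup\{e\}$, then
$(1-p_e)\,\nu(\Phi\mathcal A)=p_e\,\nu(\mathcal A)$.
\end{enumerate}
\end{lem}
\begin{proof}
For finite $G$, compare the weights. For infinite $G$, let $\Lambda$
consist of the altered vertices and, in the second case, the ends of
$e$. Divide $\mathcal A$ into countably many parts according to
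$\Lambda$ and to the old and new states of $\Lambda$ and of the edges
meeting it. On each part, condition on all remaining coordinates and
use the Gibbs property.
\end{proof}

We call $\nu$ \emph{tame} if almost surely all $ab$-chains are
finite, for all $a\ne b$. This always holds when $G$ is finite.
\emph{Until the end of Section \ref{sec_grow} we assume that $\nu$ is
tame.}

For a finite set $A\subseteq V$, let $S_A^{ab}$ switch all the
$ab$-chains which meet $A$. Switching does not change the collection
of $ab$-chains, so $S_A^{ab}$ is an involution. By Lemma
\ref{lem_map} it preserves $\nu$. On $A$ it acts as the transposition
of $a$ and $b$. Since $A$ is arbitrary, $\nu$ is invariant under all
permutations of the colors.

For a vertex $u$, an edge $e$ and a set of vertices $U$, put
\[
k(u)=\Pw(u\in V(K)),\qquad k(e)=\Pw(e\in E(K)),\qquad
k(U)=\sum_{u\in U}k(u).
\]
Let $s(u)=1$ if $u$ is on the same side as $w$, and $s(u)=-1$
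otherwise. A vertex $u$ of $K$ has color $1$ if $s(u)=1$, and color
$2$ if $s(u)=-1$. The next lemma is standard, cf.\
\cite{WSK90,FerreiraSokal99}.
\begin{lem}\label{lem_vertex}
$C(w,u)=s(u)k(u)$. Equivalently,
\begin{equation}\label{eq_marginal}
\Pw(\sigma_u=1)=\frac1q+\frac{q-1}{q}\,s(u)k(u).
\end{equation}
\end{lem}
\begin{proof}
By symmetry in the colors, $\Pw(\sigma_u=1)=\mu(\sigma_u=\sigma_w)$
and $\Pw(\sigma_u=2)=(1-\Pw(\sigma_u=1))/(q-1)$. Hence
$C(w,u)=\Pw(\sigma_u=1)-\Pw(\sigma_u=2)$. On the event $u\notin K$,
the map $S^{12}_{\{u\}}$ keeps the color of $w$ and exchanges the
cases $\sigma_u=1$ and $\sigma_u=2$, so this event contributes
nothing to the difference. The event $u\in K$ contributes $s(u)k(u)$.
\end{proof}

\section{The sum rule}\label{sec_sum}
The probability that $K$ contains an edge turns out to be determined
by the probabilities for its two ends.
\begin{lem}\label{lem_edge}
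For every edge $e=uv$,
\begin{equation}\label{eq_edge}
k(e)=\frac{p_e}{q}\,\bigl(k(u)+k(v)\bigr).
\end{equation}
\end{lem}
\begin{proof}
Assume that $s(u)=1$, and put $\pi_{ab}=\Pw(\sigma_u=a,\sigma_v=b)$.
Consider
\[
\Pw(e\in\omega,\ \sigma_u=1,\ \sigma_v=2)
-\Pw(e\in\omega,\ \sigma_u=2,\ \sigma_v=1)=p_e(\pi_{12}-\pi_{21}).
\]
In both events $e$ belongs to a $12$-chain. The configurations in
which this chain is not $K$ cancel by switching it. Those in which it
is $K$ all belong to the first event. Hence
$k(e)=p_e(\pi_{12}-\pi_{21})$.

Now $\Pw$ is invariant under permutations of the colors $2,\dots,q$.
Therefore
\[
\Pw(\sigma_u=1)-\Pw(\sigma_v=1)=\sum_{c\ne1}(\pi_{1c}-\pi_{c1})
=(q-1)(\pi_{12}-\pi_{21}).
\]
By (\ref{eq_marginal}), the left side equals
$\frac{q-1}{q}(k(u)+k(v))$.
\end{proof}

We combine this with Euler's relation between the vertices, edges and
cycles of a cluster, whose use in percolation goes back to M.F.~Sykes
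and J.W.~Essam \cite{SykesEssam64}.
\begin{proof}[Proof of Theorem \ref{thm_sum}]
We have $\Ew|V(K)|=\sum_uk(u)$. Summing (\ref{eq_edge}) over the
edges gives $\Ew|E(K)|=\sum_uD(u)k(u)/q$. Subtract, and use
$k(u)=|C(w,u)|$.
\end{proof}

To obtain decay we need a local version. For a finite set
$U\subseteq V$, let $\rho_U$ be the largest number of edges meeting
$U$ which can be deleted from $K$ without disconnecting it.
\begin{prop}\label{prop_local}
For every finite $U\subseteq V$,
\begin{equation}\label{eq_local}
\sum_{u\in U}\Bigl(1-\frac{D(u)}{q}\Bigr)k(u)+\Ew\rho_U
\;\le\;\one[w\in U]+\frac1q
\sum_{\substack{e=uv\\ u\in U,\ v\notin U}}p_e\,k(v).
\end{equation}
\end{prop}
\begin{proof}
Delete $\rho_U$ such edges, and choose a spanning tree of what
remains, rooted at $w$. Every vertex of $V(K)\cap U$ other than $w$
has an edge to its parent. These edges are distinct, they meet $U$,
and none of them was deleted. So the number of edges of $K$ meeting
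$U$ is at least
\[
|V(K)\cap U|-\one[w\in U]+\rho_U .
\]
By Lemma \ref{lem_edge}, the expected number of such edges is
$\sum_{u\in U}D(u)k(u)/q$ plus the last term of (\ref{eq_local}).
\end{proof}

\section{Growing a Kempe chain}\label{sec_grow}
We now bound $\Ew\rho_U$ from below. In a bipartite graph, a neighbor
of $K$ can always be given the color it needs by a switch which does
not touch $K$. This observation underlies the proofs that Kempe
dynamics is ergodic on bipartite graphs
\cite{BurtonHenley97,FerreiraSokal99}. We need it in a quantitative
form. Put
\[
\theta_e=\frac{p_e}{q-p_e}\le p_e .
\]
\begin{lem}\label{lem_grow}
Let $F$ be a finite subgraph of $G$, let $e=uv$ be an edge with
$u\in V(F)$, and let $F+e$ be obtained by adding $e$ and $v$ to $F$.
Then
\[
\Pw(F+e\subseteq K)\ge\theta_e\,\Pw(F\subseteq K).
\]
If also $v\in V(F)$, then $\theta_e$ can be replaced by $p_e$.
\end{lem}
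\begin{proof}
We may assume $p_e>0$. Within the event $\sigma_w=1$, let
$\mathcal B$ be the event $F+e\subseteq K$, and let $\mathcal A$ be
the event that $F\subseteq K$ and $e\notin E(K)$. Let $a$ be the
color of the vertices of $K$ on the side of $u$, and $b$ their color
on the side of $v$. So $\{a,b\}=\{1,2\}$.

Take a configuration in $\mathcal A$, and let $c=\sigma_v$. If
$c\ne b$, let $L$ be the $bc$-chain of $v$. On the side of $v$ the
vertices of $L$ have color $c$, while those of $K$ have color $b$. On
the side of $u$ the vertices of $L$ have color $b$, while those of
$K$ have color $a$. Hence $L$ and $K$ are disjoint, also in the case
$c=a$.

Define $\Phi$ by first switching $L$, if $c\ne b$, and then adding
$e$ to $\omega$, if it is absent. The vertices of $K$ keep their
colors, and $v$ ends with color $b$. So $\Phi$ maps $\mathcal A$ into
$\mathcal B$. We divide $\mathcal A$ into classes according to $c$
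and to the state of $e$. On each class $\Phi$ is injective, since the
two steps can be undone in reverse order. By Lemma \ref{lem_map}:
\begin{itemize}
\item If $e\in\omega$, then $c\notin\{a,b\}$. There are $q-2$ such
classes, each of probability at most $\Pw(\mathcal B)$.
\item If $e\notin\omega$, then $c$ is arbitrary. There are $q$ such
classes, each of probability at most
$\frac{1-p_e}{p_e}\Pw(\mathcal B)$.
\end{itemize}
Therefore
\[
\Pw(F\subseteq K)=\Pw(\mathcal B)+\Pw(\mathcal A)
\le\Bigl(q-1+q\,\frac{1-p_e}{p_e}\Bigr)\Pw(\mathcal B)
=\frac{\Pw(\mathcal B)}{\theta_e}.
\]
If $v\in V(F)$, only the class with $c=b$ and $e\notin\omega$ occurs,
and the factor is $1/p_e$.
\end{proof}

We specialize to $q=3$ and the hexagonal lattice. Draw $\Hex$ so that
every face has two vertical sides. The vertical edges form a perfect
matching. For a vertical edge $e=uv$, let $h(e)=h(u)=h(v)$ be the
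hexagon whose left side is $e$. Put
\[
\lambda(p)=\frac{p^6}{3(3-p)^4}.
\]
On $[0,1]$ we have $0\le\lambda'(p)\le\frac18+\frac1{24}<1$ and
$\lambda(1)=\frac1{48}$. Hence
\begin{equation}\label{eq_lambda}
\lambda(p)\le\frac1{48}\le1-p+\lambda(p).
\end{equation}
\begin{lem}\label{lem_hex}
Let $q=3$. Suppose that $G$ contains a subgraph $H$ of $\Hex$, all of
whose edges have parameter $p$. Let $U\subseteq V(H)$ be finite, and
let $U'=\{u\in U:h(u)\subseteq H\}$. Then
$\Ew\rho_U\ge\lambda(p)\,k(U')$.
\end{lem}
\begin{proof}
Let $M$ be the set of vertical edges meeting $U'$. Delete from $K$
those $e\in M$ for which $h(e)\subseteq K$, in order from left to
right. When $e$ is deleted, the other five edges of $h(e)$ are still
present, because only one of them is vertical and it lies further to
the right. So $K$ stays connected, and
$\Ew\rho_U\ge\sum_{e\in M}\Pw(h(e)\subseteq K)$.

The hexagon $h(e)$ is built from $e=uv$ by adding four edges which
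each bring a new vertex, and then one closing edge. Lemmas
\ref{lem_grow} and \ref{lem_edge} give
\[
\Pw(h(e)\subseteq K)\ge p\Bigl(\frac{p}{3-p}\Bigr)^4k(e)
=\lambda(p)\bigl(k(u)+k(v)\bigr).
\]
Every vertex of $U'$ is an end of an edge of $M$, and the claim
follows.
\end{proof}
\begin{cor}\label{cor_boundary}
In the setting of Lemma \ref{lem_hex}, suppose that $U'=U$, and that
every vertex of $U$ has exactly three edges in $G$, all of them in
$H$. Then
\begin{equation}\label{eq_boundary}
\frac{k(U)}{48}\le\one[w\in U]+\frac13
\sum_{\substack{uv\in E\\ u\in U,\ v\notin U}}k(v).
\end{equation}
\end{cor}
\begin{proof}
Here $1-D(u)/3=1-p$ on $U$. Combine Proposition \ref{prop_local},
Lemma \ref{lem_hex} and (\ref{eq_lambda}).
\end{proof}

\section{Periodic Gibbs measures are tame}\label{sec_tame}
In this section $q=3$ and every edge of $\Hex$ has parameter $p$. In
order to apply Corollary \ref{cor_boundary} in infinite volume, we
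have to exclude infinite chains. We show that
\begin{itemize}
\item with free boundary conditions, a shortage of one color on the
black vertices has a probability exponentially small in the volume;
\item any other boundary condition increases probabilities by at most
a factor exponential in the perimeter;
\item a positive density of infinite chains would produce such a
shortage, at a cost exponential in the perimeter.
\end{itemize}

Let $H_0$ be a hexagon of $\Hex$, and let $H_{m+1}$ be the union of
the hexagons meeting $H_m$. Then $H_m$ is an induced subgraph with
$n=3(m+1)^2$ black vertices. Its boundary $R_m$ is an induced cycle
of length $b=12m+6$, and $V(H_{m+1})$ is the disjoint union of
$V(H_m)$ and $V(R_{m+1})$. We write $\mu_m$ and $\nu_m$ for the
measures on the finite graph $H_m$, and $N_c$ for the number of black
vertices of $H_m$ with color $c$.

\begin{lem}\label{lem_ld}
For $0<\delta\le1$ and every color $c$,
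\[
\mu_m\Bigl(N_c\le\frac n3-\delta n\Bigr)
\le\exp\Bigl(b-\frac{\delta^2n}{64}\Bigr).
\]
\end{lem}
\begin{proof}
We may take $c=1$. Let $0\le t\le\frac1{32}$ and
$\varepsilon=1-e^{-t}\le t$. As in R.B.~Griffiths \cite{Griffiths67},
we represent a field by an extra vertex. Let $G$ be obtained from
$H_m$ by adding a white root $w$, joined to every black vertex by an
edge of parameter $\varepsilon$. Under $\Pw$, the coloring of $H_m$
has law proportional to $e^{-tN_1}\mu_m$.

Apply Proposition \ref{prop_local} and Lemma \ref{lem_hex} with
$U=V(H_m)$. On $U$ we have $D(u)\le3p+\varepsilon$. The right side of
(\ref{eq_local}) is $\varepsilon n/3$. Since $U\setminus U'\subseteq
V(R_m)$, we have $k(U')\ge k(U)-b$. Thus
\[
\Bigl(1-p+\lambda(p)-\frac{\varepsilon}3\Bigr)k(U)
\le\frac{\varepsilon n}3+\lambda(p)\,b .
\]
By (\ref{eq_lambda}), the coefficient on the left is at least
$\frac1{96}$, and so $k(U)\le32tn+2b$.

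Put $\psi(t)=\log\mu_m(e^{t(n/3-N_1)})$. By (\ref{eq_marginal}),
\[
\psi'(t)=\frac n3-\Ew N_1=\frac23\sum_{v\ \mathrm{black}}k(v)
\le32tn+2b .
\]
Hence $\psi(t)\le16t^2n+2bt$. The probability in question is at most
$e^{\psi(t)-t\delta n}$, and we choose $t=\delta/32$.
\end{proof}

\begin{lem}\label{lem_compare}
Let $\mu$ be any Gibbs measure on $\Hex$. For every event
$\mathcal A$ which depends only on the vertices and edges of $H_m$,
we have $\nu(\mathcal A)\le3^{b+12}\,\nu_m(\mathcal A)$.
\end{lem}
\begin{proof}
Condition on the colors $\zeta$ outside $H_{m+1}$. The probability of
a coloring $\tau$ of $H_m$ is then proportional to
$\mu_m(\tau)Y(\tau,\zeta)$. Here $Y$ is the sum, over the colorings
of $R_{m+1}$, of the product of the factors in (\ref{eq_potts}) for
the edges meeting $R_{m+1}$. Clearly $Y\le3^{b+12}$.

Each vertex of $R_{m+1}$ has exactly one neighbor off this cycle,
which leaves it two admissible colors. An even cycle can be properly
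colored from arbitrary lists of size two \cite{ERT80}. Hence $Y\ge1$,
and the conditional probability of $\tau$ is at most
$3^{b+12}\mu_m(\tau)$. Given $\tau$, the set $\omega\cap E(H_m)$ has
the same law under $\nu$ and $\nu_m$.
\end{proof}

\begin{prop}\label{prop_tame}
If $\mu$ is a periodic Gibbs measure on $\Hex$, then $\nu$ is tame.
\end{prop}
\begin{proof}
We treat the $12$-chains; the other pairs of colors are identical.
For a configuration on $H_m$, call a $12$-chain \emph{outer} if it
meets $R_m$. Let $X_m$ be the number of black vertices in outer
chains. Call two configurations equivalent if they differ by
switching some outer chains. An equivalence class has at most $2^b$
members. They have the same $\nu_m$-probability and the same value of
$X_m$.

Fix $0<\delta\le1$, and let $\mathcal S$ be the event that
$N_c\le n/3-\delta n$ for some $c$. Outside $\mathcal S$ we have
\[
\frac n3-\delta n<N_1<\frac n3+2\delta n .
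\]
Each class contains a configuration in which all black vertices of
outer chains have color $1$, and one in which they all have color
$2$. Their values of $N_1$ differ by $X_m$. So every class with
$X_m\ge3\delta n$ meets $\mathcal S$. By Lemmas \ref{lem_compare} and
\ref{lem_ld},
\[
\nu(X_m\ge3\delta n)\le3^{b+12}\,2^b\,\nu_m(\mathcal S)
\le3^{b+13}\,2^b\exp\Bigl(b-\frac{\delta^2n}{64}\Bigr).
\]
This tends to $0$ as $m\to\infty$, because $b=O(\sqrt n)$. Since
$\delta$ is arbitrary and $X_m\le n$, the $\nu$-expectation of
$X_m/n$ tends to $0$.

A black vertex of $H_m$ which lies in an infinite $12$-chain of
$\Hex$ is counted in $X_m$. Suppose that some black vertex lies in
such a chain with positive probability. By periodicity, a positive
proportion of all black vertices do so with the same probability,
which is a contradiction. Every infinite chain contains a black
vertex, so almost surely there is none.
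\end{proof}

\section{Exponential decay on the hexagonal lattice}\label{sec_decay}
Let $\mu$ be a periodic Gibbs measure. By Proposition
\ref{prop_tame}, Sections \ref{sec_switch}--\ref{sec_grow} apply with
$G=H=\Hex$. In particular $\mu$ is invariant under permutations of
the colors, $|C(w,u)|=k(u)$, and (\ref{eq_boundary}) holds for every
finite $U$. We put
\begin{equation}\label{eq_T}
T(r)=\sum_{u:\ d(w,u)\ge r}k(u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first show that $T(0)$ is finite. Let $d(w,x)=r$ and $0\le j<r$,
and apply (\ref{eq_boundary}) to $U=B_j(x)$. A vertex has at most
three neighbors in $U$, so
\[
\frac{k(B_j(x))}{48}\le k(B_{j+1}(x))-k(B_j(x)).
\]
Iterating, we obtain
\begin{equation}\label{eq_point}
k(x)\le\Bigl(\frac{48}{49}\Bigr)^rk(B_r(x))
\le\Bigl(\frac{48}{49}\Bigr)^r|B_r(x)| .
\end{equation}
Balls in $\Hex$ grow quadratically, so $k$ is summable. Consequently
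(\ref{eq_boundary}) holds for infinite $U$ as well: apply it to
$U\cap B_R(w)$ and let $R\to\infty$.

Taking for $U$ the set of all vertices gives $T(0)\le48$, and hence
$T(1)\le47$. Now let $r\ge1$ and $U=\{u:d(w,u)>r\}$. The vertices $v$
on the right side of (\ref{eq_boundary}) are at distance $r$ from
$w$. Each of them has a neighbor closer to $w$, and so at most two
neighbors in $U$. Therefore
\[
\frac{T(r+1)}{48}\le\frac23\bigl(T(r)-T(r+1)\bigr),
\qquad\mbox{that is,}\qquad T(r+1)\le\frac{32}{33}\,T(r).
\]
For $r\ge1$ this gives $T(r)\le47(32/33)^{r-1}\le49(32/33)^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_obs}]
Symmetry in the colors gives $\mu(f)=0$. Write
$f^\pi(\sigma)=f(\pi\circ\sigma)$, and let $\pi$ be the transposition
of $a$ and $b$. The map $S_A^{ab}$ preserves $\nu$ and turns $f$ into
$f^\pi$. It leaves $g$ unchanged, unless some $w\in A$ lies in an
$ab$-chain which reaches distance $r$ from $w$. The probability of
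this is at most $\frac23|A|\,T(r)$, with $T(r)$ maximized over the
roots $w\in A$. Hence
\[
|\mu(fg)-\mu(f^\pi g)|\le\frac43\,|A|\,\|f\|_\infty\|g\|_\infty\,T(r).
\]
This estimate holds for every function of the colors in $A$ in place
of $f$. Every element of $S_3$ is a product of at most two
transpositions, so it holds for all $\pi\in S_3$ with $\frac83$ in
place of $\frac43$. Average over $\pi$, and use $\sum_\pi f^\pi=0$
and $\frac83\cdot49<131$.
\end{proof}

The argument for (\ref{eq_point}) is local. It therefore also covers
the boundary conditions which favor staggered order.
\begin{cor}\label{cor_pinned}
Let $q=3$ and $\beta\in[0,\infty]$. Let $\Lambda$ be a finite induced
subgraph of $\Hex$, and $W$ a non-empty set of its black vertices. If
the ball $B_{r+2}(x)$ of $\Hex$ lies in $V(\Lambda)\setminus W$, then
\[
\Bigl|\mu_\Lambda(\sigma_x=1\mid\sigma=1\mbox{ on }W)-\frac13\Bigr|
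\le\Bigl(\frac{48}{49}\Bigr)^r|B_r(x)| .
\]
\end{cor}
\begin{proof}
Identify $W$ to a single root $w$. The resulting graph is finite and
bipartite, and the conditional measure is $\Pw$. Corollary
\ref{cor_boundary} applies to $U=B_j(x)$ for $j<r$, with $H$ induced
by $B_{r+2}(x)$. This gives (\ref{eq_point}), and we conclude by
(\ref{eq_marginal}).
\end{proof}

\section{Application to other bipartite graphs}\label{sec_general}
\begin{proof}[Proof of Theorem \ref{thm_general}]
Put $M=q^{2\ell+1}$ and $\eta=(2q)^{-2\ell-1}$, so that
$\Gamma=M/\eta$. A ball of radius $2\ell$ has at most $M$ vertices.
Since $D(u)\le q$, all terms on the left side of (\ref{eq_local}) are
non-negative.

Call a vertex $z$ \emph{light} if $D(z)\le q-\frac12$. A vertex which
is not light has degree $q$, and every edge $e$ at it has
$p_e>\frac12$, hence $\theta_e>\frac1{2q}$. Fix $U\subseteq V$ and
let $U^\circ=\{u:B_\ell(u)\subseteq U\}$. We divide the vertices
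$u\in U^\circ$ into two sets $U_1$ and $U_2$.
\begin{itemize}
\item Case 1: $B_\ell(u)$ contains a light vertex. Let $z\in U$ be
one closest to $u$. Every edge of a shortest path from $u$ to $z$ has
an end which is not light. By Lemma \ref{lem_grow},
$k(z)\ge(2q)^{-\ell}k(u)$, and so $(1-D(z)/q)k(z)\ge\eta\,k(u)$. Each
$z$ is chosen by at most $M$ vertices $u$. Hence the first sum in
(\ref{eq_local}) is at least $k(U_1)/\Gamma$.
\item Case 2: $B_\ell(u)$ contains no light vertex. As $u$ is not
$\ell$-treelike, the ball has an edge outside a breadth-first tree
rooted at $u$. This edge and the tree paths from $u$ to its ends form
a connected graph with at most $2\ell+1$ edges, which contains a
cycle $Z_u$. By Lemma \ref{lem_grow},
$\Pw(Z_u\subseteq K)\ge\eta\,k(u)$. Among the vertices $u\in U_2$
with $Z_u\subseteq K$, we can greedily select a fraction at least
$1/M$ at mutual distances greater than $2\ell$. Their cycles are
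disjoint and lie in $U$, and deleting one edge from each keeps $K$
connected. Hence $\Ew\rho_U\ge k(U_2)/\Gamma$.
\end{itemize}
Let $\partial U$ be the set of vertices outside $U$ with a neighbor
in $U$. Proposition \ref{prop_local} now gives
\[
k(U^\circ)\le\Gamma\bigl(\one[w\in U]+k(\partial U)\bigr).
\]
Define $T(r)$ by (\ref{eq_T}). The choice $U=V$ gives
$T(0)\le\Gamma$. The choice $U=\{u:d(w,u)>r\}$ gives
\[
T(r+\ell+1)\le\Gamma\bigl(T(r)-T(r+1)\bigr)
\le\Gamma\bigl(T(r)-T(r+\ell+1)\bigr),
\]
and the first statement follows by iteration.

For the second statement, Lemma \ref{lem_grow} gives
$k(u)\ge(q-1)^{-d(w,u)}$. For $1\le j\le\ell$ there are
$q(q-1)^{j-1}$ vertices at distance $j$ from $w$, so each of these
$\ell$ spheres contributes more than $1$.
\end{proof}

We record two immediate consequences.
\begin{cor}
Let $\mathcal G$ be a family of finite bipartite graphs of maximum
degree at most $q$. For their uniform proper $q$-colorings the
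following are equivalent:
\begin{enumerate}
\item the staggered susceptibility is bounded, uniformly in the graph
and the root;
\item $\sum_{d(w,u)\ge r}|C(w,u)|$ decays exponentially in $r$,
uniformly in the graph and the root;
\item for some $\ell$, no graph in $\mathcal G$ has an
$\ell$-treelike vertex.
\end{enumerate}
\end{cor}
\begin{cor}
With three colors, the bound of Theorem \ref{thm_general}(1) holds
for all finite subgraphs of $\Hex$ with $\ell=3$, and for all finite
subgraphs of the Archimedean lattices $(4,8^2)$ and $(4,6,12)$ with
$\ell=2$. It is uniform over all antiferromagnetic couplings, which
may vary from edge to edge.
\end{cor}
\begin{proof}
Every vertex of these cubic bipartite lattices lies on a face of
length $2\ell$. In a subgraph, either this face is present, or a walk
along it reaches a vertex of degree less than three in at most $\ell$
steps.
\end{proof}

\section{Open questions}
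\paragraph{Symmetric observables:}
Switching the chains which meet a finite set only permutes the colors
there. It gives no information on an observable which is symmetric in
the colors, and this is the reason for the restriction in Remark
\ref{rem_scope}.
\begin{question}
Is the Gibbs measure of the three-state antiferromagnet on $\Hex$
unique at every temperature, with exponentially decaying covariances
of symmetric observables?
\end{question}

\paragraph{Fewer colors than neighbors:}
Theorem \ref{thm_sum} holds for $q<\Delta$ too. At low temperature
its first sum is then negative, and the cycles of $K$ have to
compensate for it. Lemma \ref{lem_grow} applied to single faces is
too weak for this on the usual lattices.
\begin{question}
Can a finer count of the cycles of $K$ prove exponential decay for
five colors on $\mathbb Z^3$, or for three colors on $\mathbb Z^2$ at
every positive temperature?
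\end{question}

\end{document}
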